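# Uniqueness and universality of the magnetization ripple under sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization ripple is the ground state of a nonconvex, nonlocal energy in a random field that is close to white noise. Ignat, Otto, Ried and Tsatsoulis proved that the law of the renormalized energy is universal among stationary, reflection invariant noises with a spectral gap. We prove that the ripple itself is universal: for white noise of any strength the ground state is almost surely unique, and minimizers for approximate noises converge to it in law. We need neither reflection invariance nor a spectral gap, only a moment bound of order $p>2$ on quadratic forms. The renormalized energy converges if $p>\frac{20}9$. Both thresholds are sharp. Our results cover Poisson–Voronoi polycrystals. Under a spectral gap they give Hölder regularity $\frac54-$ for every minimizer.

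## 1. Introduction

This paper concerns the ground states of the random functional

$$E_{tot}(u):=\mathcal E(u)-2\int_{\mathbb T^2}\xi u,\qquad \mathcal E(u):=\int_{\mathbb T^2}(\partial_1u)^2+\int_{\mathbb T^2}\big(|\partial_1|^{-\frac12}\eta_u\big)^2, \tag{1.1}$$

where $\eta_u:=\partial_2u-\frac12\partial_1u^2$ and $\mathbb T^2=[0,1)^2$. Configurations satisfy $Pu=u$, where $P$ removes the average in $x_1$. This is the model of [IO19] for the magnetization ripple: $u$ is the transversal magnetization of a thin polycrystalline film, and $\xi$ is the field exerted by its randomly oriented grains. For small grains $\xi$ is close to white noise. Universality means that the statistics of $u$ depend on the grains only through the strength of that noise.

With the Hilbert transform $R_1=|\partial_1|^{-1}\partial_1$, the Euler–Lagrange equation reads

$$\mathcal Lu+N(u)=P\xi,\qquad \mathcal L:=-\partial_1^2-|\partial_1|^{-1}\partial_2^2,\qquad N(u):=P(uR_1\eta_u)+\tfrac12R_1\partial_2u^2. \tag{1.2}$$

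Here $\partial_2$ counts as $\frac32$ derivatives, so the effective dimension is $D:=\frac52$. We write $s-$ for any exponent below $s$. For white noise, $v:=\mathcal L^{-1}P\xi$ has regularity $\frac34-$. Thus $vR_1\partial_2v$ has no classical meaning, and $v$ lies outside the energy space

$$\mathcal W:=\{w=Pw\in L^2:\mathcal H(w)<\infty\},\qquad \mathcal H(w):=\|\partial_1w\|_2^2+\||\partial_1|^{-\frac12}\partial_2w\|_2^2 .$$

Ignat and Otto [IO19] solved (1.2) for noise strengths below a random threshold. Ignat, Otto, Ried and Tsatsoulis [IORT23] treated all strengths by passing, in the spirit of [DD03], to

$$E_{ren}(w):=E_{tot}(v+w)-E_{tot}(v),\qquad w\in\mathcal W. \tag{1.3}$$

They consider centered, stationary, reflection invariant noises that satisfy the spectral gap inequality $\operatorname{Var}G\le\langle\|\partial G/\partial\xi\|_2^2\rangle$, where $\langle\cdot\rangle$ is the expectation. Their main theorem [IORT23, Theorem 1.4] extends $E_{ren}$ to this class. It shows that the law of this functional, for the topology of $\Gamma$-convergence, depends continuously on the law of $\xi$. To our knowledge it is the strongest result available for (1.1).

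That theorem leaves three questions open.

- *Do the minimizers converge?* Uniqueness is not expected in [IORT23, Remark 1.8], because the energy is not convex.
- *Are all minimizers regular?* Only the existence of one minimizer in $\mathcal C^{\frac54-}$ is proved, and the same remark raises this question.
- *What must be assumed of the noise?* A spectral gap forces all moments to be finite, and random tessellations are cited there as satisfying only a variant of it.

We answer these questions in the following setting. Let $K$ be a real symmetric trigonometric polynomial on $\mathbb T^2\times\mathbb T^2$, viewed as an operator with eigenvalues $\mu_j$. Set $Q_K(\xi):=\xi(K\xi)$, and let $\|K\|_{(q)}:=(\sum_j|\mu_j|^q)^{1/q}$ be the Schatten norm.

**Assumption 1.1.** Let $2\le p<\infty$, $M\ge1$ and $q:=\min\{\frac p2,2\}$. A random periodic distribution $\xi$ belongs to the class $\mathfrak A(p,M)$ if, for all real trigonometric polynomials $\varphi$ and all $K$ as above,

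$$\langle\xi(\varphi)^2\rangle\le M\|\varphi\|_2^2, \tag{1.4}$$

$$\big\langle|Q_K-\langle Q_K\rangle|^{\frac p2}\big\rangle^{\frac2p}\le M\|K\|_{(q)}, \tag{1.5}$$

and $\langle\xi(\varphi)^2\rangle$ is invariant under translations of $\varphi$ in $x_1$.

**Remark 1.2.** Only moments of order at most $p$ are involved. For $p=2$, (1.5) follows from (1.4) after doubling $M$. The class of [IORT23] is contained in $\mathfrak A(p,M_p)$ for every $p$ (Lemma 5.3).

A *ground state* is a configuration whose energy cannot be lowered by any smooth perturbation. This makes sense even when the energy itself is undefined; see Definition 1.8. We write $\mathrm{GS}(\xi)$ for the set of ground states.

We call $\xi$ *diffuse* if each of its real Fourier coefficients with $k_1\ne0$ has an atomless conditional law given all other coefficients. White noise of any nonzero strength is diffuse. We write $\xi_\ell\Rightarrow\xi$ if all finite families of Fourier coefficients converge in law, along a sequence $\ell\downarrow0$. The anisotropic Besov spaces $B^s_p$ are defined in Section 1.1.

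**Theorem 1.3 (Universality of the ripple).** *Let $p>2$, $s<\min\{\frac54,2-\frac5{2p}\}$ and $\xi\in\mathfrak A(p,M)$.*

1. *Almost surely, $\mathrm{GS}(\xi)-v$ is a nonempty compact subset of $B^s_p$.*
2. *If $\xi\in L^2$ almost surely, then $\mathrm{GS}(\xi)=\operatorname{argmin}_{\mathcal W}E_{tot}$ almost surely.*
3. *If $\xi$ is diffuse, then almost surely there is exactly one ground state $u(\xi)$.*
4. *Let $\xi$ be diffuse and let $\xi_\ell\in\mathfrak A(p,M)$ satisfy $\xi_\ell\Rightarrow\xi$. For any random variables $u_\ell\in\mathrm{GS}(\xi_\ell)$,*
$$(\xi_\ell,\,u_\ell-v_\ell)\to(\xi,\,u(\xi)-v)\quad\text{in law in }B_p^{-\frac54-}\times B^s_p .$$

For $\theta\in(0,1)$ let $\mathcal Y$ be the space of functions $G:\mathcal W\to\mathbb R$ with finite norm $\sup_w|G(w)|(1+\mathcal E(w))^{-\theta}$.

**Theorem 1.4 (Universality of the energy).** *Let $p>\frac{20}9$. There are $\theta<1$ and a measurable map $\xi\mapsto G\in\mathcal Y$, defined almost surely for every noise in $\mathfrak A(p,M)$, such that $E:=\mathcal E+G$ has the following properties.*

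1. *The sublevel sets of $E$ are compact in $L^2$, and $\mathrm{GS}(\xi)=v+\operatorname{argmin}E$.*
2. *If $\xi\in L^2$, then $E=E_{ren}$.*
3. *If $\xi_\ell\in\mathfrak A(p,M)$ and $\xi_\ell\Rightarrow\xi$, then $\xi\in\mathfrak A(p,M)$ and $(\xi_\ell,G_\ell)\to(\xi,G)$ in law in $B_p^{-\frac54-}\times\mathcal Y$. In a suitable coupling, almost surely, $E_\ell$ $\Gamma$-converges to $E$ for the $L^2$-topology and $\min E_\ell\to\min E$.*

On the class of [IORT23], $E$ is the functional constructed there (Remark 5.2). So Theorem 1.4 contains their main theorem, with weaker hypotheses and a stronger mode of convergence. Neither of our thresholds can be lowered.

**Theorem 1.5 (Sharpness).** *For each of the following statements there are smooth, centered, stationary, reflection invariant noises $\xi_n$ that converge to white noise and satisfy it.*

1. *We have $\xi_n\in\mathfrak A(2,M)$, and even $\langle|\xi_n(\varphi)|^r\rangle^{1/r}\le C\sqrt r\|\varphi\|_2$ for all $r\ge2$. The minimizers of $E_{tot}$ converge in law in $L^2$, but not to the law of the white noise ground state.*
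2. *We have $\xi_n\in\mathfrak A(\frac{20}9,M)$. There are $c>0$ and random $w_n\in\mathcal W$ with $\|w_n\|_2\le C/n$ and $E_{ren}(w_n)\to-c$ in probability. Since the white noise functional has $E(0)=0$, it is not the almost sure $\Gamma$-limit in any coupling.*

The first corollary concerns the anisotropic Hölder spaces $\mathcal C^s$ of [IO19, IORT23].

**Corollary 1.6.** *Let $\xi$ be centered and stationary and satisfy the spectral gap inequality. Then almost surely every minimizer of $E$ belongs to $\mathcal C^{\frac54-}$, and*
$$\Big\langle\sup_{w\in\operatorname{argmin}E}[w]_s^m\Big\rangle\le C(s,m)\qquad\text{for }1<s<\tfrac54,\ 1\le m<\infty .$$
*If such noises converge to white noise, then arbitrary minimizers $w_\ell$ of $E_\ell$ converge in law in $\mathcal C^{\frac54-}$ to the unique minimizer of $E$.*

For the second, let $\Omega_i$ be the Voronoi cells of a Poisson process of intensity $\ell^{-2}$ on $\mathbb T^2$. Let $Z_i$ be i.i.d. marks, independent of the process, with mean zero and variance one. Set

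$$\xi_\ell:=\ell^{-1}\sum_iZ_i\mathbf 1_{\Omega_i}. \tag{1.6}$$

Let $\sigma^2$ be the mean area of the cell containing the origin in the planar tessellation of intensity one.

**Corollary 1.7.** *Suppose $\langle|Z_1|^p\rangle<\infty$ for some $p\in(2,4]$. Then arbitrary minimizers of $E_{tot}$ for the field (1.6) converge in law in $B_p^{\frac34-}$ to $u(\sigma\xi)$, where $\xi$ is white noise.*

Theorem 1.5 is a statement about the classes $\mathfrak A(p,M)$. We do not know whether finite variance suffices for the particular model (1.6).

Non-Gaussian noises in singular SPDEs are mostly handled by cumulants [HS17, CS17] or, following [IORT23], by a spectral gap [LOTT24, HS24, GT26]. Chevyrev and Mirsajjadi [CM26] note that, in their setting, a spectral gap for polynomial functionals suffices. Closest to our use of few moments is the invariance principle of Chouk, Gairing and Perkowski [CGP17] for the parabolic Anderson model, which assumes more than six moments. Concentration of quadratic forms is a known substitute for independence in random matrix theory [BZ08, Ya15].

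Our uniqueness proof uses the monotone response of a ground state to the external field. This is a classical device for disordered systems [AW90, DO15] and for maxima of Gaussian processes [KP90]. The point here is that the monotonicity survives renormalization.

### 1.1. Notation

We write $(\cdot,\cdot)$ for the $L^2$ pairing and $\|\cdot\|_r$ for the $L^r$ norm, and we set $\partial_1^hf:=f(\cdot+he_1)-f$. A *test function* is a real trigonometric polynomial $\phi$ with $P\phi=\phi$. Test functions are dense in the Hilbert space $(\mathcal W,\mathcal H^{1/2})$. From now on $\mathcal L^{-1}$ includes the projection $P$.

The gauge $\rho(k):=(k_1^6+k_2^4)^{1/6}$ is subadditive, and homogeneous of degree one under $T_\lambda k:=(\lambda k_1,\lambda^{3/2}k_2)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\rho)$ for $j\ge0$, and $S_j:=0$ for $j<0$. With $\Delta_j:=S_j-S_{j-1}$, the space $B^s_r$ has the norm

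$$\|f\|_{s,r}:=\sum_{j\ge0}2^{js}\|\Delta_jf\|_r .$$

Trigonometric polynomials are dense in it. The space $H^s$ has the norm $\|(1+\rho)^s\hat f\|_{\ell^2}$. The symbol of $\mathcal L$ is at least $\rho^2$, so

$$\|w\|_{H^1}\lesssim\mathcal H(w)^{\frac12}\lesssim\|\mathcal Lw\|_{H^{-1}}\qquad\text{if }w=Pw. \tag{1.7}$$

Products are defined by Bony's decomposition [Bo81], $fg=f\diamond g+f\circ g$, where

$$f\diamond g:=\sum_j(S_{j-3}f\,\Delta_jg+\Delta_jf\,S_{j-3}g),\qquad f\circ g:=\sum_i\Delta_if\,\tilde\Delta_ig,\qquad\tilde\Delta_i:=\sum_{|j-i|\le2}\Delta_j .$$

Given $p>2$, we set

$$p_0:=\min\{p,\tfrac94\},\qquad\kappa_r:=\min\{\tfrac12,\tfrac54-\tfrac Dr\},\qquad\kappa:=\kappa_{p_0}\in(0,\tfrac5{36}].$$

Note that $p>\frac{20}9$ means $\kappa>\frac18$. Fix $0<\varepsilon\le\kappa/10$. If $p>\frac{20}9$, require also $3\varepsilon<2\kappa-\frac14$. Put

$$\alpha:=\tfrac34-\varepsilon,\quad\beta:=\tfrac34+2\varepsilon,\quad\gamma_r:=\tfrac34+\kappa_r-3\varepsilon,\quad\gamma:=\gamma_p,\quad\delta:=\kappa-\varepsilon,\quad\theta:=1-\tfrac\delta6 .$$

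Then $\gamma>\beta$, and $\gamma\uparrow\min\{\frac54,2-\frac Dp\}$ as $\varepsilon\downarrow0$. Since $H^1\subset B_2^{1-\varepsilon}\subset B_{p_0}^{1-\varepsilon-\kappa}$, we have

$$\mathcal W\subset\mathcal Z:=PB^\beta_{p_0}. \tag{1.8}$$

Constants $C$, and those implicit in $\lesssim$, may depend on $p$, $\varepsilon$ and $M$.

### 1.2. Strategy of the proofs

As in [IORT23], we separate a stochastic step from a deterministic one. Following [GIP15], we add only the resonant product to the noise. The space of data is

$$\mathcal X:=B_p^{\alpha-2}\times PB_{p/2}^{-\varepsilon}\ \ni\ X=(\xi,\Theta),$$

where $\Theta$ stands for $P(v\circ R_1\partial_2v)$ and $v=\mathcal L^{-1}\xi\in B_p^\alpha$. For $z\in\mathcal Z$ and $u=v+z$, the substitute for $N(u)$ is

$$N_X(z):=\Theta+P\big(v\diamond R_1\partial_2v+vR_1\partial_2z+zR_1\partial_2u-\tfrac12uR_1\partial_1u^2\big)+\tfrac12R_1\partial_2u^2. \tag{1.9}$$

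For smooth arguments, the identity $\eta_{u+\phi}=\eta_u+\eta_\phi-\partial_1(u\phi)$ gives

$$E_{tot}(u+\phi)-E_{tot}(u)=2(\mathcal Lu+N(u)-\xi,\phi)+\mathcal R(u;\phi), \tag{1.10}$$

where

$$\mathcal R(u;\phi):=\|\partial_1\phi\|_2^2+\big\||\partial_1|^{-\frac12}\eta_\phi-R_1|\partial_1|^{\frac12}(u\phi)\big\|_2^2+(R_1\eta_u,\phi^2).$$

**Definition 1.8.** For $X\in\mathcal X$, $z\in\mathcal Z$ and a test function $\phi$, the energy increment is
$$\mathcal D_X(z;\phi):=2(\mathcal Lz+N_X(z),\phi)+\mathcal R(v+z;\phi).$$
We call $v+z$ a ground state, and write $v+z\in\mathrm{GS}(X)$, if $\mathcal D_X(z;\phi)\ge0$ for all test functions $\phi$.

Let $\Theta_i(\xi):=P(\Delta_iv\,\tilde\Delta_iR_1\partial_2v)$. Let $\Xi$ be the Borel set of those $\xi\in B_p^{\alpha-2}$ for which $\Theta(\xi):=\sum_i\Theta_i(\xi)$ converges absolutely in $B_{p/2}^{-\varepsilon}$. For $\xi\in\Xi$ we set $X(\xi):=(\xi,\Theta(\xi))$ and $\mathrm{GS}(\xi):=\mathrm{GS}(X(\xi))$. These definitions do not refer to any law. Adding a test function to $\xi$ changes only finitely many $\Theta_i$, so it preserves $\Xi$.

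**Proposition 1.9 (Stochastic step).** *Let $p>2$. If $\xi\in\mathfrak A(p,M)$, then $\xi\in\Xi$ almost surely and $\langle\|X(\xi)\|^{p/2}\rangle\le C$. If $\xi_\ell\in\mathfrak A(p,M)$ and $\xi_\ell\Rightarrow\xi$, then $\xi\in\mathfrak A(p,M)$ and $X(\xi_\ell)\to X(\xi)$ in law in $\mathcal X$.*

**Proposition 1.10 (Ground states).** *Let $p>2$.*

1. *For every $X\in\mathcal X$ the set $\mathrm{GS}(X)$ is nonempty. Its elements differ by elements of $\mathcal W$ and satisfy $\|u-v\|_{\gamma,p}\le C(1+\|X\|)^C$.*
2. *If $X_n\to X$ and $v_n+z_n\in\mathrm{GS}(X_n)$, then a subsequence of $z_n$ converges in $B^\gamma_p$ to some $z$ with $v+z\in\mathrm{GS}(X)$.*
3. *If $\xi\in\Xi\cap L^2$, then $\mathrm{GS}(\xi)=\operatorname{argmin}_{\mathcal W}E_{tot}$.*
4. *Let $\xi\in\Xi$ and let $h$ be a test function. Then $\mathrm{GS}(\xi+h)=\mathrm{GS}(\xi,\Theta(\xi)-h)$. Moreover $(h,u'-u)\ge0$ for all $u\in\mathrm{GS}(\xi)$ and $u'\in\mathrm{GS}(\xi+h)$.*

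**Proposition 1.11 (Energy).** *Let $p>\frac{20}9$. Then $\mathcal D_X(0;\cdot)$ extends to a functional $E=\mathcal E+G$ on $\mathcal W$, and $X\mapsto G\in\mathcal Y$ is continuous. The sublevel sets of $E$ are compact in $L^2$, and $\mathrm{GS}(X)\cap(v+\mathcal W)=v+\operatorname{argmin}E$. If $X=X(\xi)$ with $\xi\in\Xi\cap L^2$, then $E=E_{ren}$.*

With few moments there are two deterministic difficulties. First, $v$ need not be bounded. We obtain coercivity from the endpoint estimate $\|w\|_{10}\lesssim\mathcal E(w)^{1/2}$. Second, for $p\le\frac{20}9$ the energy cannot be expanded around $v$ in a stable way, by Theorem 1.5. We expand it instead around a solution of the high-frequency part of (1.2). This is a Lyapunov–Schmidt type reduction; frequency splittings that depend on the size of the noise are also used in [GH19].

*Proof of Theorem 1.3.* Decreasing $p$ and $\varepsilon$ enlarges $\mathcal Z$ and leaves the series in (1.9) unchanged, so it can only enlarge $\mathrm{GS}(\xi)$. By Proposition 1.10(1) and (1.8), it adds no new ground states. Hence, almost surely, $\mathrm{GS}(\xi)$ does not depend on these parameters, and we may take $\varepsilon$ so small that $\gamma\ge s$. Statements (1) and (2) now follow from Propositions 1.9 and 1.10.

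For (3), let $h=Ph$ be an element of the real Fourier basis. Let $m^+(\xi)$ and $m^-(\xi)$ be the maximum and minimum of $(h,u)$ over $u\in\mathrm{GS}(\xi)$. By Proposition 1.10(2) they are semicontinuous functions of $X(\xi)$, hence Borel. By Proposition 1.10(4),

$$m^+(\xi+th)\le m^-(\xi+t'h)\qquad\text{for }t<t'.$$

Along each line $\xi+\mathbb Rh\subset\Xi$ the open intervals $(m^-,m^+)$ are therefore disjoint, so at most countably many are nonempty. Conditioning on the other Fourier coefficients and using diffuseness, we get $m^-=m^+$ almost surely. There are countably many $h$, and they separate ground states. This proves (3).

For (4), put $z_\ell:=u_\ell-v_\ell$. By Proposition 1.10(2), the graph $\{(X,z):v+z\in\mathrm{GS}(X)\}$ is closed in $\mathcal X\times B_p^\gamma$, and its part over a compact subset of $\mathcal X$ is compact. By Proposition 1.9 the pairs $(X(\xi_\ell),z_\ell)$ are thus tight. Every limit law is carried by the graph and has the law of $X(\xi)$ as its first marginal. By (3), it is the law of $(X(\xi),u(\xi)-v)$. ∎

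*Proof of Theorem 1.4.* Compose $\xi\mapsto X(\xi)$ with the map of Proposition 1.11. Since $E$ has a minimizer, some ground state lies in $v+\mathcal W$. By Proposition 1.10(1), all of them do. This gives (1). Statement (2) and the convergence in law follow from Propositions 1.9 and 1.11.

By Skorokhod's theorem we may assume that $X(\xi_\ell)\to X(\xi)$ almost surely, so that $G_\ell\to G$ in $\mathcal Y$. Then $E_\ell-\frac12\mathcal E$ is bounded below uniformly in $\ell$, and $E_\ell\to E$ uniformly on sublevel sets of $\mathcal E$. Hence the minima converge. The $\Gamma$-liminf inequality follows from the lower semicontinuity of $E$, and constant sequences are recovery sequences. ∎

*Proof of Corollaries 1.6 and 1.7.* For Corollary 1.6, Lemma 5.3 allows any $p$. Choose $p$ large and $\varepsilon$ small so that $\gamma-D/p\ge s$. Then $B_p^\gamma\subset\mathcal C^s$ by Lemma A.1. Proposition 1.10(1) bounds all minimizers by $C(1+\|X\|)^C$. This has all moments, by Proposition 1.9 applied with larger exponents. The convergence is Theorem 1.3(4). Corollary 1.7 follows from Theorem 1.3 and Lemma 5.4. ∎

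### 1.3. Outline

Section 2 contains the estimates behind coercivity. Proposition 1.11 is proved in Section 3, and Proposition 1.10 in Section 4. Section 5 proves Proposition 1.9, treats the two examples, and proves Theorem 1.5. The appendix collects facts on Besov spaces.

## 2. Estimates from the Burgers structure

We quote the following bounds from [IORT23, Propositions 2.3 and 2.5], where they are derived from the Howarth–Kármán–Monin identities. For $w\in\mathcal W$ and $0<h<1$,

$$\|\partial_1^hw\|_3^3\lesssim h^{\frac32}\mathcal E(w),\qquad\operatorname*{ess\,sup}_{x_2}\frac1h\int_0^h\!\!\int_0^1|\partial_1^{h'}w|^2\,dx_1\,dh'\lesssim h^{\frac12}\mathcal E(w), \tag{2.1}$$

$$\mathcal H(w)\lesssim1+\mathcal E(w)^{\frac85},\qquad\mathcal E(w)\lesssim1+\mathcal H(w)^2. \tag{2.2}$$

Bounds in $L^r$ for $r<7$ are deduced there. We need to reach $r=10$. Set

$$\|w\|_*:=\|\partial_1w\|_2+\|w\|_{10},\qquad Y(w):=\|w\|_2^\delta\|w\|_*^{1-\delta}.$$

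**Lemma 2.1.** *For $w\in\mathcal W$ we have $\|w\|_*^2\lesssim\min\{\mathcal E(w),\mathcal H(w)\}$ and $Y(w)\lesssim\mathcal E(w)^{\frac12-\frac\delta6}$.*

*Proof.* Let $f=w(\cdot,x_2)$. For $j\ge2$ let $f_j$ be its part with frequencies $2^j\le|k_1|<2^{j+1}$. By Parseval's identity,

$$\frac1h\int_0^h\|\partial_1^{h'}f\|_2^2\,dh'=\sum_{k_1\ne0}2\Big(1-\frac{\sin k_1h}{k_1h}\Big)|\hat f(k_1)|^2\ge\sum_{|k_1|\ge2/h}|\hat f(k_1)|^2 .$$

So (2.1) gives $\|f_j\|_2\lesssim2^{-j/4}\mathcal E(w)^{1/2}$ for almost every $x_2$. By Bernstein's inequality,

$$\|f\|_{10}\lesssim\sum_j2^{\frac{2j}5}\min\big\{2^{-j}\|f'\|_2,\ 2^{-\frac j4}\mathcal E(w)^{\frac12}\big\}\lesssim\|f'\|_2^{\frac15}\mathcal E(w)^{\frac25}.$$

Integrating the tenth power in $x_2$ yields $\|w\|_{10}^{10}\lesssim\mathcal E(w)^5$, hence $\|w\|_*^2\lesssim\mathcal E(w)$. Applying this to $w/\mathcal H(w)^{1/2}$ and using (2.2) gives the bound by $\mathcal H$.

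Finally $w=-\int_0^1\partial_1^hw\,dh$, so $\|w\|_2\le\|w\|_3\lesssim\mathcal E(w)^{1/3}$ by (2.1). The bound on $Y$ follows. ∎

**Lemma 2.2.** *For $w\in\mathcal W$,*
$$\||\partial_1|^{\frac12}(aw)\|_2\lesssim\|a\|_{\alpha,p_0}Y(w),\qquad\|gw\|_2\lesssim\|g\|_{\alpha-\frac12,p_0}Y(w).$$

*Proof.* For $0\le t<1$, Hölder's inequality gives

$$\|fw\|_2\le\|f\|_{D/(1-t)}\|w\|_2^t\|w\|_{10}^{1-t}. \tag{2.3}$$

Since $D/p_0=\frac54-\kappa$, Lemma A.1 gives

$$B_{p_0}^{\alpha-\frac12}\subset L^{D/(1-\delta)},\qquad B^\alpha_{p_0}\subset L^{D/(\frac12-\delta)}\cap B_D^{\frac12+\delta}.$$

The second claim is now (2.3) with $t=\delta$.

For the first, let $\|a\|_{\alpha,p_0}=1$ and write $\partial_1^h(aw)=(\partial_1^ha)w+a(\cdot+he_1)\partial_1^hw$. Apply (2.3) with $t=0$ to the first term and with $t=\frac12+\delta$ to the second. This gives $\|\partial_1^h(aw)\|_2\lesssim h^{\frac12+\delta}\|w\|_*$.

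With $h_0:=\|w\|_2/\|w\|_*$, (2.3) also gives $\|aw\|_2\lesssim h_0^{\frac12+\delta}\|w\|_*$. Therefore

$$\||\partial_1|^{\frac12}(aw)\|_2^2\sim\int_0^\infty\|\partial_1^h(aw)\|_2^2\frac{dh}{h^2}\lesssim\|w\|_*^2\int_0^\infty\min\{h,h_0\}^{1+2\delta}\frac{dh}{h^2}\lesssim Y(w)^2.\qquad∎$$

## 3. Renormalization of the energy around a base point

### 3.1. The nonlinearity

**Lemma 3.1.** *Let $p_0\le r\le p$.*

1. *The map $(X,z)\mapsto N_X(z)$ is a sum of bounded multilinear maps of degree at most three from $\mathcal X\times PB_r^\beta$ to $PB_r^{\gamma_r-2}$.*
2. *For $z_1,z_2\in PB_r^\beta$ and $\beta\le s\le\frac54-3\varepsilon$,*
$$\|N_X(z_1)-N_X(z_2)\|_{s+\varepsilon-2,r}\lesssim(1+\|X\|+\|z_1\|_{\beta,r}+\|z_2\|_{\beta,r})^2\,\|z_1-z_2\|_{s,r}.$$
3. *The map $X\mapsto N_X(0)$ is continuous into $B_2^{-\frac54+2\kappa-3\varepsilon}$. Moreover,*
$$\|vR_1\partial_1v^2\|_{-\frac54+3\kappa-5\varepsilon,\,2}\lesssim\|v\|_{\alpha,p_0}^3.$$

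*Proof.* By Lemma A.2, the product maps $B_r^{s_1}\times B_r^{s_2}$ to $B_r^c$ if

$$s_1+s_2>0\qquad\text{and}\qquad c<\min\{s_1,\ s_2,\ s_1+s_2-\tfrac54+\kappa_r\}. \tag{3.1}$$

For $\diamond$ the first condition is not needed. The orders of the linear operators are listed in Lemma A.1.

(1) Since $u\in B_r^\alpha$, (3.1) gives

$$\|u^2\|_{\gamma_r-\frac12,r}\lesssim\|u\|_{\alpha,r}^2. \tag{3.2}$$

This handles $R_1\partial_2u^2$. The four products inside $P$ in (1.9) have exponents $(s_1,s_2)$ equal to

$$(\alpha,\alpha-\tfrac32),\qquad(\alpha,\beta-\tfrac32),\qquad(\beta,\alpha-\tfrac32),\qquad(\alpha,\gamma_r-\tfrac32).$$

The sums are $-2\varepsilon$, $\varepsilon$, $\varepsilon$ and $\kappa_r-4\varepsilon$. Only the first is negative, and it belongs to the $\diamond$ product. In each case $c=\gamma_r-2$ is admissible. Finally, $\Theta\in B_{r/2}^{-\varepsilon}\subset B_r^{-\varepsilon-D/r}\subset B_r^{\gamma_r-2}$.

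(2) Put $u_i=v+z_i$, $w=z_1-z_2$ and $y=w(u_1+u_2)$. The difference equals

$$P\big(wR_1\eta_{u_1}+u_2R_1(\partial_2w-\tfrac12\partial_1y)\big)+\tfrac12R_1\partial_2y .$$

By (3.1), $y\in B_r^{s+\varepsilon-1/2}$, which handles the last term. It also gives $\partial_2w-\frac12\partial_1y\in B_r^{s-3/2}$. By (3.2), $\eta_{u_1}\in B_r^{\alpha-3/2}$. Both remaining products have $s_1+s_2=s-\frac34-\varepsilon>0$, and $c=s+\varepsilon-2$ is admissible.

(3) Apply Lemma A.2 with factors in the $L^{p_0}$ scale and target in the $L^2$ scale. This replaces $\kappa_r$ by $2\kappa$ in (3.1). Thus $v\diamond R_1\partial_2v$ and $\partial_2v^2$ lie in $B_2^{-5/4+2\kappa-3\varepsilon}$. So does $\Theta\in B_{p_0/2}^{-\varepsilon}$, by embedding. For the cubic term use the exponents $(\alpha,\gamma_{p_0}-\frac32)$, whose sum is $\kappa-4\varepsilon$. ∎

By Lemmas 3.1(1) and 2.2, $\mathcal D_X(z;\phi)$ is well defined and continuous in $(X,z)\in\mathcal X\times\mathcal Z$. For test functions $\phi,\phi'$,

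$$\mathcal D_X(z;\phi'+\phi)=\mathcal D_X(z;\phi')+\mathcal D_X(z+\phi';\phi). \tag{3.3}$$

Indeed, for smooth $\xi$ and $z$ and for $\Theta=\Theta(\xi)$, this follows from (1.10). The datum $\Theta$ enters only through the additive term $2(\Theta,\phi)$, so (3.3) holds for every $\Theta$. The general case follows by density.

Since $\mathcal R(u;t\phi)=O(t^2)$, every ground state $v+z$ satisfies

$$\mathcal Lz+N_X(z)=0. \tag{3.4}$$

### 3.2. Coercivity and compactness

**Definition 3.2.** We call $z\in\mathcal Z$ a *base point* for $X$ if its residual $f:=\mathcal Lz+N_X(z)$ belongs to $H^{-1}$.

**Proposition 3.3.** *Let $z$ be a base point, $a:=v+z$ and $\Lambda:=1+\|X\|+\|z\|_{\beta,p_0}+\|f\|_{H^{-1}}$. Then $\mathcal D_X(z;\cdot)$ extends to a functional $J=\mathcal E+G$ on $\mathcal W$ that is continuous for the Hilbert norm. It has the following properties.*

1. *(Coercivity) $|G|\lesssim\Lambda^3(1+\mathcal E)^\theta$.*
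2. *(Compactness) The sublevel sets of $J$ are compact in $L^2$. Minimizers exist and satisfy $\mathcal H(w)\le C\Lambda^C$.*
3. *(Ground states) $\mathrm{GS}(X)\cap(a+\mathcal W)=a+\operatorname{argmin}J$.*

*Proof.* (1) We have $\mathcal La=P\xi+f-N_X(z)$ and $H^{-1}\subset B_{p_0}^{\alpha-2}$. Hence $\|\mathcal La\|_{\alpha-2,p_0}\lesssim\Lambda^3$. With $\mathcal A:=|\partial_1|^3-\partial_2^2$, set

$$g:=|\partial_1|^{-1}\eta_a=\partial_2\mathcal A^{-1}\mathcal La-\tfrac12R_1a^2 .$$

By Lemma A.1 and (3.2), $\|g\|_{\alpha-\frac12,p_0}\lesssim\Lambda^3$. Since $R_1\eta_a=\partial_1g$, we have $\mathcal D_X(z;w)=\mathcal E(w)+G(w)$ on test functions, where

$$G(w)=2(f,w)-2\big(|\partial_1|^{-\frac12}\eta_w,\,R_1|\partial_1|^{\frac12}(aw)\big)+\||\partial_1|^{\frac12}(aw)\|_2^2-2(gw,\partial_1w). \tag{3.5}$$

By Lemma 2.2 and (1.8), the map $w\mapsto|\partial_1|^{1/2}w^2$ is continuous from $\mathcal W$ to $L^2$. Hence so is $w\mapsto|\partial_1|^{-1/2}\eta_w$. By Lemma 2.2 again, $\mathcal E$ and $G$ are continuous on $\mathcal W$, and

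$$|G(w)|\lesssim\Lambda^3\big(\mathcal H(w)^{\frac12}+\mathcal E(w)^{\frac12}Y(w)+Y(w)^2\big).$$

Now (1) follows from (2.2), Lemma 2.1 and $\theta\ge\frac45$.

(2) By (1), $J\ge\frac12\mathcal E-C\Lambda^C$. By (2.2), a sequence $w_n$ in a sublevel set is therefore bounded in $\mathcal W$. Along a subsequence it converges to some $w$, weakly in $\mathcal W$ and strongly in $L^2$.

Then $Y(w_n-w)\to0$, so $|\partial_1|^{1/2}(aw_n)$ and $gw_n$ converge strongly in $L^2$. The sequences $\partial_1w_n$ and $|\partial_1|^{-1/2}\eta_{w_n}$ are bounded in $L^2$ and converge as distributions to $\partial_1w$ and $|\partial_1|^{-1/2}\eta_w$. So they converge weakly in $L^2$. Hence $G(w_n)\to G(w)$ and $\mathcal E(w)\le\liminf\mathcal E(w_n)$.

This proves compactness and the existence of minimizers. The bound follows from $J(w)\le J(0)=0$ and (2.2).

(3) In (3.3), let $\phi'\to w$ in $\mathcal W$, and hence in $\mathcal Z$. We obtain

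$$J(w+\phi)-J(w)=\mathcal D_X(z+w;\phi)\qquad\text{for }w\in\mathcal W. \tag{3.6}$$

Since test functions are dense in $\mathcal W$, this proves (3). ∎

**Remark 3.4.** Let $\xi\in\Xi\cap L^2$ and $X=X(\xi)$. Then $v\in\mathcal W$ by (1.7), and $N_X(-v)=0$ by (1.9). So $-v$ is a base point with $a=0$ and $f=-P\xi$. By (3.5), its functional is $J=E_{tot}$.

*Proof of Proposition 1.11.* We have $-\frac54+2\kappa-3\varepsilon>-1$, so $z=0$ is a base point by Lemma 3.1(3). Let $E$ be its functional. The triple $(f,a,g)\in H^{-1}\times B^\alpha_{p_0}\times B^{\alpha-1/2}_{p_0}$ depends continuously on $X$. The estimates for (3.5) show that $G\in\mathcal Y$ is a sum of bounded linear and bilinear expressions in this triple. So $X\mapsto G$ is continuous.

Compactness and the description of ground states are Proposition 3.3. If $\xi\in\Xi\cap L^2$, apply (3.6) at the base point $-v$ with $w=v$. This gives $E_{ren}=E$ on test functions, and hence on $\mathcal W$. ∎

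## 4. Existence and regularity of ground states

Throughout this section $p>2$ and $R:=1+\|X\|$.

**Lemma 4.1.** *Every $X\in\mathcal X$ has a base point $z_*$, with residual $f_*$, such that $\|z_*\|_{\gamma,p}+\|f_*\|_{0,p}\le CR^C$.*

*Proof.* Consider $\Phi(z):=-(1-S_n)\mathcal L^{-1}N_X(z)$ on the closed unit ball of $PB_p^\beta$. The operator $1-S_n$ maps $B_p^\gamma$ to $B_p^\beta$ with norm at most $C2^{-n(\gamma-\beta)}$. By Lemma 3.1(1), both the size and the Lipschitz constant of $\Phi$ are at most $C2^{-n(\gamma-\beta)}R^3$.

Take the least $n$ for which this is at most $\frac12$. Then $2^n\le CR^C$, and $\Phi$ has a fixed point $z_*$ with $\|z_*\|_{\gamma,p}\lesssim R^3$. Its residual is $f_*=S_nN_X(z_*)$, so $\|f_*\|_{0,p}\lesssim2^{2n}R^3$. ∎

**Lemma 4.2.** *If $z\in\mathcal Z$ solves (3.4), then $z-z_*\in\mathcal W$ and $\|z\|_{\gamma,p}\le C(R+\|z\|_{\beta,p_0})^C$.*

*Proof.* The difference $w=z-z_*$ solves

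$$\mathcal Lw=N_X(z_*)-N_X(z)-f_* .$$

Suppose that $w\in B_r^s$ with $p_0\le r\le p$ and $\beta\le s\le\frac54-3\varepsilon$. Then $z,z_*\in B_r^\beta$. Lemma 3.1(2) gives $\mathcal Lw\in B_r^{s+\varepsilon-2}$, so $w\in B_r^{s+\varepsilon}$. After finitely many steps,

$$\mathcal Lw\in B_r^{-\frac34-2\varepsilon}\qquad\text{and}\qquad w\in B_r^{\frac54-2\varepsilon}.$$

The last space embeds into $B_{r'}^\beta$ whenever $0\le D/r-D/r'\le\frac14$. So we can start at $r=p_0$ and repeat the argument with larger exponents until $r=p$.

The number of steps depends only on $p$ and $\varepsilon$, and each step has polynomial bounds. Since $\gamma\le\frac54-3\varepsilon$, the estimate follows. Finally $\mathcal Lw\in H^{-1}$, so $w\in\mathcal W$ by (1.7). ∎

*Proof of Proposition 1.10.* (1) By Lemma 4.1 and Proposition 3.3, ground states exist. By (3.4) and Lemma 4.2, they all lie in $v+z_*+\mathcal W$. For any base point, $a+\mathcal W$ contains a ground state and is therefore this same coset. Thus

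$$\mathrm{GS}(X)=a+\operatorname{argmin}J\qquad\text{for every base point.} \tag{4.1}$$

Use (4.1) at $z_*$. By Proposition 3.3(2) and (1.8), every ground state $v+z$ has $\|z\|_{\beta,p_0}\le CR^C$. Lemma 4.2 then gives the bound in $B_p^\gamma$.

(2) By (1), $z_n$ is bounded in $B_p^\gamma$, so a subsequence converges in $B_p^\beta$ to some $z$. Since $z_n=-\mathcal L^{-1}N_{X_n}(z_n)$, Lemma 3.1(1) upgrades the convergence to $B_p^\gamma$. The inequalities $\mathcal D_{X_n}(z_n;\phi)\ge0$ pass to the limit.

(3) This follows from (4.1) and Remark 3.4.

(4) Let $z$ be a base point for $X(\xi)$, with associated $a$, $f$ and $J$. For data of the form $X(\xi)$, the expression (1.9) equals $N(v+z)$, with all products given by their Littlewood–Paley series. It therefore depends only on $v+z$.

Hence $z-\mathcal L^{-1}h$ is a base point for $X(\xi+h)$, with the same $a$ and with residual $f-h$. The point $z$ is a base point for $(\xi,\Theta(\xi)-h)$, again with the same $a$ and residual $f-h$. By (3.5) and (4.1), both sets of ground states equal

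$$a+\operatorname{argmin}\big(J-2(h,\cdot)\big).$$

If $w$ minimizes $J$ and $w'$ minimizes $J-2(h,\cdot)$, then $0\le J(w')-J(w)\le2(h,w'-w)$. ∎

## 5. Approximations to white noise under the moment assumption

### 5.1. Estimates on the resonant product

**Lemma 5.1.** *Let $p>2$ and assume (1.4) and (1.5), but not necessarily translation invariance. Then*
$$\big\langle\|\Delta_i\xi\|_{\alpha-2,p}^p\big\rangle^{\frac1p}+\big\langle\|\Theta_i-\langle\Theta_i\rangle\|_{-\varepsilon,p/2}^{p/2}\big\rangle^{\frac2p}\lesssim2^{-i\varepsilon}.$$

*Proof.* Taking $K=\varphi\otimes\varphi$ gives

$$\langle|\xi(\varphi)|^p\rangle^{\frac2p}\le2M\|\varphi\|_2^2. \tag{5.1}$$

So $\langle|\Delta_i\xi(x)|^p\rangle^{1/p}\lesssim2^{iD/2}$, and the first bound follows by integration in $x$.

For the second, fix $x$ and $j\le i+4$; for larger $j$ we have $\Delta_j\Theta_i=0$. Let $\varphi$ be the kernel of $P\Delta_j$ centered at $x$, so that $\|\varphi\|_q\lesssim2^{jD(1-1/q)}$. Let $\Pi$ be the orthogonal projection onto the frequencies $\{\rho\le2^{i+3}\}$. Its rank is $n\lesssim2^{iD}$. Then $\Delta_j\Theta_i(x)=Q_K(\xi)$, where $K$ is the symmetric part of

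$$(\Delta_i\mathcal L^{-1})\,(\Pi\varphi\Pi)\,(\tilde\Delta_iR_1\partial_2\mathcal L^{-1})$$

and $\varphi$ acts by multiplication. The outer factors have operator norms at most $C2^{-2i}$ and $C2^{-i/2}$.

Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of the middle factor on the range of $\Pi$. This range is translation invariant, so $\sum_le_l^2\equiv n$. Jensen's inequality gives the following bound of Kato–Seiler–Simon type (cf. [Si05]):

$$\|\Pi\varphi\Pi\|_{(q)}^q=\sum_l\Big|\int\varphi e_l^2\Big|^q\le n\|\varphi\|_q^q .$$

Since $D(1-\frac1q)\ge2\kappa$, we conclude that

$$\|K\|_{(q)}\lesssim2^{-iD}\,2^{\frac{iD}q}\,2^{jD(1-\frac1q)}\lesssim2^{-2\kappa(i-j)}.$$

Now apply (1.5), integrate in $x$, and use $\sum_{j\le i+4}2^{-j\varepsilon}2^{-2\kappa(i-j)}\lesssim2^{-i\varepsilon}$. ∎

*Proof of Proposition 1.9.* By polarization, the second moments of $\xi$ are invariant under translations in $x_1$. So $\langle\Delta_iv\,\tilde\Delta_iR_1\partial_2v\rangle$ does not depend on $x_1$, and $P$ annihilates it. Thus $\langle\Theta_i\rangle=0$; this is why no reflection symmetry is needed.

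Lemma 5.1 now gives the first assertion. For $X^n(\xi):=(S_n\xi,\sum_{i\le n}\Theta_i(\xi))$ it also gives

$$\langle\|X(\xi)-X^n(\xi)\|\rangle\lesssim2^{-n\varepsilon}\qquad\text{uniformly in }\mathfrak A(p,M). \tag{5.2}$$

Let $\xi_\ell\Rightarrow\xi$. By (5.1) and $p>2$, second moments converge. Fatou's lemma then shows that $\xi\in\mathfrak A(p,M)$. Each $X^n$ is a continuous function of finitely many Fourier coefficients, so $X^n(\xi_\ell)\to X^n(\xi)$ in law. Testing with bounded Lipschitz functions and using (5.2), we get $X(\xi_\ell)\to X(\xi)$ in law. ∎

**Remark 5.2.** In [IORT23] the singular product is $F=\lim_{t\downarrow0}vR_1\partial_2e^{-t\mathcal A}v$, along dyadic $t$. The proof above is uniform in $t$ if $e^{-t\mathcal A}$ is inserted in the second factor. Hence $PF=\Theta(\xi)+P(v\diamond R_1\partial_2v)$ almost surely. Their functional and ours both arise from (1.3) by substituting this distribution for $P(vR_1\partial_2v)$, so they agree. Their Hölder topology for $\xi$ is recovered by taking $p$ large in Lemma A.1.

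### 5.2. Spectral gap measures and polycrystals

Write $K=\sum_j\mu_j\varphi_j\otimes\varphi_j$ with orthonormal $\varphi_j$. For $e\in L^2$, the inequalities of Hölder and Bessel give

$$|(e,Ke)|^q\le\|e\|_2^{2(q-1)}\sum_j|\mu_j|^q(e,\varphi_j)^2. \tag{5.3}$$

**Lemma 5.3.** *A centered stationary noise satisfying the spectral gap inequality belongs to $\mathfrak A(p,M_p)$ for every $p\ge2$, where $M_p$ depends only on $p$.*

*Proof.* By [IORT23, Proposition 5.1], for $r\ge2$ and cylindrical $G$,
$$\langle|G-\langle G\rangle|^r\rangle^{\frac1r}\le C_r\langle\|\partial G/\partial\xi\|_2^r\rangle^{\frac1r}.$$
For linear $G$ this gives $\langle|\xi(\varphi)|^r\rangle^{1/r}\le C_r\|\varphi\|_2$, and hence (1.4). For $G=Q_K$ we have $\|\partial G/\partial\xi\|_2^2=4\sum_j\mu_j^2\xi(\varphi_j)^2$. By Minkowski's inequality the right-hand side is then at most $2C_r^2\|K\|_{(2)}\le2C_r^2\|K\|_{(q)}$. Take $r=\max\{\frac p2,2\}$. ∎

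**Lemma 5.4.** *Under the hypotheses of Corollary 1.7, the fields (1.6) belong to $\mathfrak A(p,M)$ with $M$ independent of $\ell\le1$, and $\xi_\ell\Rightarrow\sigma\xi$.*

*Proof.* **Step 1 (Cell sizes).** Let $\mathcal P$ be the Poisson process and $d(y)$ the distance from $y$ to $\mathcal P$. Then $\mathbb P(d(y)\ge t)=e^{-\pi t^2/\ell^2}$ for $t\le\frac12$. Let $I(y,y')$ be the indicator that $y$ and $y'$ share a cell. If they do, then $|y-y'|\le d(y)+d(y')$. Hence

$$\langle I(y,y')\rangle\le2e^{-c|y-y'|^2/\ell^2}. \tag{5.4}$$

By Minkowski's inequality, the rescaled cell area $V(y):=\ell^{-2}\int I(y,y')\,dy'$ has all moments bounded uniformly in $y$ and $\ell$.

Put $e_i:=\ell^{-1}\mathbf 1_{\Omega_i}$. Then $V=\|e_i\|_2^2$ on $\Omega_i$, and $(e_i,\varphi)^2\le\int_{\Omega_i}V\varphi^2$. Summing over $i$ gives (1.4). Stationarity is clear.

**Step 2 (Fluctuations of the marks).** Decompose

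$$Q_K=\sum_{i\ne i'}Z_iZ_{i'}(e_i,Ke_{i'})+\sum_i(Z_i^2-1)(e_i,Ke_i)+H,\qquad H:=\ell^{-2}\iint K\,I .$$

The first sum is centered. Its second moment is

$$2\Big\langle\sum_{i\ne i'}(e_i,Ke_{i'})^2\Big\rangle\le2\iint K(y,y')^2\langle V(y)V(y')\rangle\,dy\,dy'\lesssim\|K\|_{(2)}^2 .$$

For the second sum we use [BE65]: independent centered variables satisfy $\langle|\sum_iA_i|^q\rangle\le2\sum_i\langle|A_i|^q\rangle$ for $1\le q\le2$. Here $q=\frac p2$. Conditioning on $\mathcal P$ and using (5.3), we bound the $q$-th moment of this sum by a constant times

$$\Big\langle\sum_i|(e_i,Ke_i)|^q\Big\rangle\le\sum_j|\mu_j|^q\int\langle V^q\rangle\varphi_j^2\lesssim\|K\|_{(q)}^q .$$

**Step 3 (Fluctuations of the tessellation).** The Poincaré inequality for Poisson processes [LP17, Theorem 18.7] states that

$$\operatorname{Var}H\le\ell^{-2}\int\langle(\nabla_xH)^2\rangle\,dx,\qquad\nabla_xH:=H(\mathcal P\cup\{x\})-H(\mathcal P).$$

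Suppose that adding $x$ changes $I(y,y')$. Then one of the two points, say $y$, lies in the new cell, so $|x-y|\le d(y)$. The two points share a cell either before or after, so $|y-y'|\le d(y)+d(y')$. Thus

$$|x-y|+|x-y'|\le3\big(d(y)+d(y')\big).$$

This event has probability at most $2\psi(x-y)^2\psi(x-y')^2$, where $\psi(y):=e^{-c|y|^2/\ell^2}$ and $c>0$ is small. The Minkowski and Cauchy–Schwarz inequalities and $\int\psi\lesssim\ell^2$ give

$$\langle(\nabla_xH)^2\rangle\lesssim\iint K(y,y')^2\psi(x-y)\psi(x-y')\,dy\,dy'.$$

Integrating in $x$,

$$\operatorname{Var}H\lesssim\min\{\|K\|_{(2)}^2,\ \ell^2\sup K^2\}. \tag{5.5}$$

Together with Step 2, this proves (1.5).

**Step 4 (Central limit theorem).** For $K=\varphi\otimes\varphi$, $H$ is the variance of $\xi_\ell(\varphi)$ given $\mathcal P$. After rescaling by $\ell^{-1}$, the tessellation converges locally in law to the planar one. So (5.4) and dominated convergence give $\langle H\rangle\to\sigma^2\|\varphi\|_2^2$. By (5.5), $H$ converges to this value in probability. Moreover,

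$$\Big\langle\sum_i|(e_i,\varphi)|^p\Big\rangle\le\ell^{p-2}\|\varphi\|_\infty^p\int\langle V^{p-1}\rangle\to0 .$$

Lyapunov's theorem, applied conditionally on $\mathcal P$, shows that $\xi_\ell(\varphi)$ converges in law to a centered Gaussian of variance $\sigma^2\|\varphi\|_2^2$. The Cramér–Wold device completes the proof. ∎

### 5.3. Proof of Theorem 1.5

Let $\xi$ be white noise and $\tau$ an independent uniform sign. Fix a smooth even function $m_+\ge0$ on $\mathbb R^2$ with $m_+(1,1)>0$, supported within distance $\frac1{10}$ of $\pm(1,1)$. Put $m_-(k):=m_+(-k_1,k_2)$.

*Proof of (1).* We add high-frequency noise whose resonant product acts like an external field.

**Step 1 (Construction).** Let $\xi'$ be a further white noise and $U$ uniform on $[0,1)$, all variables being independent. For large $n$ and $\lambda=2^{n+10}$, set

$$\hat g_n(k):=\lambda^{-2}m_\tau(T_\lambda^{-1}k)\,\hat\xi'(k),\qquad\vartheta(x):=\cos2\pi(x_1-U),$$

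$$\zeta_n:=\mathcal L(\vartheta g_n),\qquad\xi_n:=S_n\xi+\zeta_n .$$

The field $\xi_n$ is smooth, centered and stationary, and $\xi_n\Rightarrow\xi$. Reflection in $x_1$ amounts in law to $(U,\tau)\mapsto(-U,-\tau)$, so $\xi_n$ is reflection invariant.

The symbol of $\mathcal L$ is $O(\lambda^2)$ on the spectrum of $\vartheta g_n$. So, given $(U,\tau)$, the fields $\zeta_n$ and $\xi_n$ are centered Gaussian with uniformly bounded covariance operators. This gives the asserted moment bounds, and $\xi_n\in\mathfrak A(2,M)$ by Remark 1.2.

**Step 2 (Limit of the data).** We work in $\mathcal X$ with $p=4$. A centered Gaussian field with covariance $\Sigma$ has $\operatorname{Var}Q_K=2\|\Sigma^{1/2}K\Sigma^{1/2}\|_{(2)}^2$. Hence Lemma 5.1 applies to $\zeta_n$, conditionally on $(U,\tau)$.

The spectrum of $\zeta_n$ lies in $\{\lambda\le\rho\le2\lambda\}$. Only two adjacent blocks are nonzero, and they do not resonate with those of $S_n\xi$. Also $R_1\partial_2(\vartheta g_n)=\vartheta R_1\partial_2g_n$, because multiplication by $\vartheta$ preserves $k_2$ and, on the spectrum of $g_n$, the sign of $k_1$. Therefore

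$$X(\xi_n)=X(S_n\xi)+X(\zeta_n),\qquad\Theta(\zeta_n)=P(\vartheta^2g_nR_1\partial_2g_n).$$

The symbol of $R_1\partial_2$ is $-\operatorname{sgn}(k_1)k_2$. Thus $\langle\Theta(\zeta_n)\mid U,\tau\rangle=-\tau c_nP\vartheta^2$, where

$$c_n=\lambda^{-4}\sum_k|k_2|\,m_+(T_\lambda^{-1}k)^2\ \to\ c:=\frac1{(2\pi)^2}\int_{\mathbb R^2}|k_2|\,m_+^2>0 .$$

By Lemma 5.1, $X(\zeta_n)$ differs from $(0,-\tau c_nP\vartheta^2)$ by $O(\lambda^{-\varepsilon})$ in mean. By (5.2), $X(S_n\xi)\to X(\xi)$ in probability. So, in probability,

$$X(\xi_n)\to(\xi,\Theta(\xi)-h),\qquad h:=\tfrac{\tau c}2\cos4\pi(x_1-U).$$

**Step 3 (Conclusion).** The law of $\xi+h$ is absolutely continuous with respect to that of $\xi$, so its ground state is almost surely unique. By Proposition 1.10(2)–(4), the minimizers for $\xi_n$ converge in probability in $L^2$ to $u(\xi+h)$.

By (3.4), a ground state $u$ of a noise in $\Xi$ determines the projection of that noise as $\mathcal Lu+N(u)$. With products given by their series, this is a Borel function of $u$. If $u(\xi+h)$ and $u(\xi)$ had the same law, then so would $P\xi+h$ and $P\xi$. But their Fourier coefficients at $(4\pi,0)$ have different second moments. ∎

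*Proof of (2).* We add a single spike, near which a fixed amount of energy can be gained.

**Step 1 (Profiles).** Let $b$ be the Schwartz function on $\mathbb R^2$ with $\hat b=m_++m_-$, and let $N_2(b):=bR_1\partial_2b+\frac12R_1\partial_2b^2$. Only pairs of frequencies near $(1,1)$ contribute to $\widehat{N_2(b)}(2,2)$, all with negative sign. So this value is nonzero.

Choose a real Schwartz function $\omega$ with spectrum near $\pm(2,2)$ and $\int\omega N_2(b)<0$. After multiplying $\omega$ by a small positive constant, we have

$$-c:=\int_{\mathbb R^2}\omega\mathcal L\omega+2\int_{\mathbb R^2}\omega N_2(b)<0. \tag{5.6}$$

For a Schwartz function $f$, let $f^\lambda$ be the periodization of $f\circ T_\lambda$. Then $\|f^\lambda\|_r\lesssim\lambda^{-D/r}$ for $\lambda\ge1$. With an independent uniform point $U\in\mathbb T^2$, set

$$b_\lambda:=\tau\lambda^{\frac38}b^\lambda(\cdot-U),\qquad w_\lambda:=\lambda^{\frac14}\omega^\lambda(\cdot-U),\qquad\zeta_\lambda:=\mathcal Lb_\lambda,\qquad\xi_{n,\lambda}:=S_n\xi+\zeta_\lambda .$$

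**Step 2 (The noise is admissible).** Let $p=\frac{20}9$, so that $q=\frac{10}9$ and $\kappa=\frac18$. The field $\xi_{n,\lambda}$ is smooth, centered, stationary and reflection invariant.

We have $\|\zeta_\lambda\|_1\lesssim\lambda^{-1/8}$ and $\|\zeta_\lambda\|_2\lesssim\lambda^{9/8}$. Young's inequality gives $\langle\zeta_\lambda(\varphi)^2\rangle\lesssim\lambda^{-1/4}\|\varphi\|_2^2$. This proves (1.4), and shows that $\xi_{n,\lambda}\Rightarrow\xi$ as $n,\lambda\to\infty$. By (5.3),

$$\langle|Q_K(\zeta_\lambda)|^q\rangle\lesssim\lambda^{\frac94(q-1)-\frac14}\|K\|_{(q)}^q=\|K\|_{(q)}^q .$$

The term $Q_K(S_n\xi)$ and the cross term $2(S_n\xi,K\zeta_\lambda)$ have variance at most $C\|K\|_{(2)}^2$. So $\xi_{n,\lambda}\in\mathfrak A(\frac{20}9,M)$, uniformly in $n$ and $\lambda$.

**Step 3 (Energy gain).** Fix $n$ and a realization, and let $\lambda\to\infty$. Then $v=v^0+b_\lambda$ with $v^0$ smooth and fixed. Since $\|\zeta_\lambda\|_{\alpha-2,p}\lesssim\lambda^{-\varepsilon}$, the function $v$ is bounded in $B_p^\alpha$ and $|\partial_1|^{-1}\eta_v$ is bounded in $B_p^{\alpha-1/2}$.

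Moreover $\mathcal H(w_\lambda)\lesssim1$ and $\|w_\lambda\|_2\lesssim\lambda^{-1}$, so $Y(w_\lambda)\to0$. By (1.10) and Lemma 2.2,

$$E_{ren}(w_\lambda)=2(N(v),w_\lambda)+\mathcal H(w_\lambda)+o(1).$$

By Lemma 3.1(3), the cubic part of $N(v)$ is bounded in $H^{-15/16}$, so it contributes $o(1)$. The quadratic terms containing $v^0$ contribute

$$O\big(\|w_\lambda\|_2+\lambda^{\frac32}\|b_\lambda\|_2\|w_\lambda\|_2\big)=O(\lambda^{-\frac38}).$$

There remains $\mathcal H(w_\lambda)+2(N_2(b_\lambda),w_\lambda)$. In both terms the powers of $\lambda$ cancel, since $\frac12+2=\frac34+\frac32+\frac14=D$. In Fourier variables they are Riemann sums for the two integrals in (5.6). Hence $E_{ren}(w_\lambda)\to-c$ almost surely.

Choose $\lambda_n\ge n$ with $\mathbb P(|E_{ren}(w_{\lambda_n})+c|>\frac1n)\le\frac1n$. Then $\xi_n:=\xi_{n,\lambda_n}$ and $w_n:=w_{\lambda_n}$ have the required properties. ∎

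## Appendix A. Besov spaces

**Lemma A.1.**

1. *For $r\le r'$ we have $B^s_{r'}\subset B^s_r\subset B_{r'}^{s-D/r+D/r'}$. Also $B_r^0\subset L^r$. For $s'<s$ we have $B_2^s\subset H^s\subset B_2^{s'}$, and the embedding $B_r^s\subset B_r^{s'}$ is compact.*
2. *For $0\le s\le1$ and $h>0$, $\|\partial_1^hf\|_r\lesssim h^s\|f\|_{s,r}$.*
3. *For $1<r<\infty$, the operators $P$, $R_1$, $\partial_1$, $\partial_2$, $\mathcal L^{-1}$, $\mathcal A^{-1}$ map $B_r^s$ to $B_r^{s-\nu}$ with $\nu=0,0,1,\frac32,-2,-3$ respectively. Here $\mathcal A^{-1}$ is zero on constants.*
4. *For $1<|s|<\frac32$ we have $B_\infty^s\subset\mathcal C^s$.*

*Proof.* By scaling and periodization, the kernel of $\Delta_j$ has $L^r$ norm at most $C2^{jD(1-1/r)}$. Young's inequality then gives Bernstein's inequality, and (1) follows.

Let $m$ be a symbol that is $T_\lambda$-homogeneous of degree $\nu$ and $C^2$ away from the origin. Its product with a smooth annular cutoff has two square integrable derivatives on $\mathbb R^2$, so it is the Fourier transform of an integrable function. By scaling, $m$ acts on the $j$-th block with $L^r$ operator norm at most $C2^{j\nu}$, for $1\le r\le\infty$.

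This covers $\partial_1$, $\partial_2$ and $\mathcal A^{-1}$. It also gives $\|\partial_1^h\Delta_jf\|_r\lesssim\min\{1,2^jh\}\|\Delta_jf\|_r$, which proves (2). The operators $P$ and $R_1$ are bounded on $L^r$ for $1<r<\infty$, and $\mathcal L^{-1}=-R_1\partial_1\mathcal A^{-1}$. This proves (3).

For $1<s<\frac32$, $[f]_s$ is the best constant in

$$|f(y)-f(x)-\partial_1f(x)(y-x)_1|\le[f]_s\,d^s,\qquad d:=|y_1-x_1|+|y_2-x_2|^{\frac23}.$$

For $\Delta_jf$ the left-hand side is at most $C\min\{(2^jd)^{3/2},2^jd\}\|\Delta_jf\|_\infty$, and we sum over $j$.

For $-\frac32<s<-1$ we have $[f]_s\sim\sup_{t\le1}t^{-s/3}\|e^{-t\mathcal A}f\|_\infty$ by [IO19, Lemma 10]. We sum the bounds $\|e^{-t\mathcal A}\Delta_jf\|_\infty\lesssim\min\{1,(t2^{3j})^{-1}\}\|\Delta_jf\|_\infty$. ∎

**Lemma A.2.** *Let $r\ge2$, $\frac r2\le r'\le r$ and $\nu:=\frac{2D}r-\frac D{r'}$. If $c<\min\{s_1,s_2,s_1+s_2-\nu\}$, then*
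$$\|f\diamond g\|_{c,r'}\lesssim\|f\|_{s_1,r}\|g\|_{s_2,r}.$$
*If also $s_1+s_2>0$, the same bound holds for $f\circ g$.*

*Proof.* Normalize both norms on the right to one, and define $m\ge r$ by $\frac1m=\frac1{r'}-\frac1r$. By Bernstein's inequality,

$$\|S_{j-3}f\,\Delta_jg\|_{r'}\le\|S_{j-3}f\|_m\|\Delta_jg\|_r\lesssim2^{j(\nu-s_1)_+-js_2}.$$

This term has spectrum in $\{2^{j-2}\le\rho\le2^{j+2}\}$, so the series converges absolutely in $B^c_{r'}$. The other half of $f\diamond g$ is symmetric.

The function $\Delta_j(\Delta_if\,\tilde\Delta_ig)$ vanishes for $j>i+4$. Otherwise, Bernstein's inequality from $L^{r/2}$ to $L^{r'}$ bounds its norm by $C2^{j\nu-i(s_1+s_2)}$. With the weight $2^{jc}$ these bounds are summable over $j\le i+4$ and $i\ge0$, because $s_1+s_2>\max\{0,c+\nu\}$. ∎

## References

[AW90] M. Aizenman, J. Wehr, *Rounding effects of quenched randomness on first-order phase transitions*, Comm. Math. Phys. 130 (1990).

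[BE65] B. von Bahr, C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965).

[Bo81] J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981).

[BZ08] Z. Bai, W. Zhou, *Large sample covariance matrices without independence structures in columns*, Statist. Sinica 18 (2008).

[CGP17] K. Chouk, J. Gairing, N. Perkowski, *An invariance principle for the two-dimensional parabolic Anderson model with small potential*, Stoch. PDE Anal. Comput. 5 (2017); arXiv:1609.02471.

[CM26] I. Chevyrev, H. Mirsajjadi, *Subcritical non-linear heat equations via spectral gap*, arXiv:2608.28317.

[CS17] A. Chandra, H. Shen, *Moment bounds for SPDEs with non-Gaussian fields and application to the Wong–Zakai problem*, Electron. J. Probab. 22 (2017); arXiv:1605.05683.

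[DD03] G. Da Prato, A. Debussche, *Strong solutions to the stochastic quantization equations*, Ann. Probab. 31 (2003).

[DO15] N. Dirr, E. Orlandi, *Uniqueness of the minimizer for a random non-local functional with double-well potential in $d\le2$*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).

[GH19] M. Gubinelli, M. Hofmanová, *Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space*, Comm. Math. Phys. 368 (2019).

[GIP15] M. Gubinelli, P. Imkeller, N. Perkowski, *Paracontrolled distributions and singular PDEs*, Forum Math. Pi 3 (2015).

[GT26] S. Gabriel, M. Tempelmayr, *Weak universality for stochastic reaction-diffusion models with long-range correlated noise*, arXiv:2605.28677.

[HS17] M. Hairer, H. Shen, *A central limit theorem for the KPZ equation*, Ann. Probab. 45 (2017).

[HS24] M. Hairer, R. Steele, *The BPHZ theorem for regularity structures via the spectral gap inequality*, Arch. Ration. Mech. Anal. 248 (2024).

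[IO19] R. Ignat, F. Otto, *The magnetization ripple: a nonlocal stochastic PDE perspective*, J. Math. Pures Appl. 130 (2019); arXiv:1709.01374.

[IORT23] R. Ignat, F. Otto, T. Ried, P. Tsatsoulis, *Variational methods for a singular SPDE yielding the universality of the magnetization ripple*, Comm. Pure Appl. Math. 76 (2023); arXiv:2010.13123. Statement numbers refer to the arXiv version.

[KP90] J. Kim, D. Pollard, *Cube root asymptotics*, Ann. Statist. 18 (1990).

[LOTT24] P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, *A diagram-free approach to the stochastic estimates in regularity structures*, Invent. Math. 237 (2024).

[LP17] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[Si05] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[Ya15] P. Yaskov, *The necessary and sufficient conditions in the Marchenko–Pastur theorem*, arXiv:1511.02711.
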